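\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Conjugacy separability of Seifert manifold groups]{An elementary proof
that Seifert 3-manifold groups are conjugacy separable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Martino's theorem that Seifert 3-manifold groups are
conjugacy separable. It assumes no earlier separability theorem, and uses only
textbook hyperbolic geometry, reduction of matrices to finite fields, and a few
explicit finite quotients.
\end{abstract}

\maketitle

\section{Introduction}

A group is {\em conjugacy separable} if any two of its elements which are
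conjugate in every finite quotient are conjugate in the group itself. After
partial results of Allenby, Kim and Tang \cite{AKT}, Martino \cite{martino}
proved the following theorem. It is one of the ingredients in the corresponding
result for all compact orientable 3-manifolds \cite{HWZ}.

\medskip
{\bf Theorem} {\em Every compact Seifert fibred 3-manifold, orientable or not,
with or without boundary, has a conjugacy separable fundamental group.}
\medskip

Such a group is an extension of a 2-orbifold group with cyclic kernel, and most
of the difficulty lies in the orbifold group. Martino imports this part from
the theorem of Fine and Rosenberger on Fuchsian groups \cite{FR}, which builds
on work of Stebe \cite{stebe}. He also uses Nielsen realisation, the theorems
of Dyer \cite{dyer} and Formanek \cite{form}, and residual properties of free
and nilpotent groups. Later approaches to the orbifold group have substantial
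prerequisites too. Wilton's topological argument \cite{wilton} covers the
elements of infinite order and uses double coset separability. The general
theorem of Minasyan and Zalesskii \cite{MZ} covers torsion as well, by means of
special cube complexes and profinite cohomology.

The proof below needs none of these results. To study the conjugacy class of
$g$, one may pass to any finite index subgroup containing $g$, and in a well
chosen subgroup the class is easy to recognise. A closed geodesic becomes a
power of a simple one, which can be made shorter than all others; its class is
then determined by a trace and a homology class. A rotation or a reflection is
recognised by explicit maps to cyclic groups and Heisenberg groups. One more
map to a Heisenberg group deals with the fibre.

Several of the ideas are borrowed. The use of the extension is Martino's, and
the subgroup $D$ in Section~\ref{main} comes from the proof of his Lemma~5.1.
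Lifting curves to simple curves goes back to Scott \cite{scott78}, and Wilton
applies it to conjugacy; we obtain the lift from the familiar fact that
centralisers in residually finite groups are separable (compare \cite{long}).
Separating conjugacy classes by traces appears in Bass and Lubotzky \cite{BL},
and Lawton, Louder and McReynolds \cite{LLM} do this for surface groups,
following Wehrfritz, with representations whose dimension depends on the
element. It is also well known that a simple curve is determined by its
hyperbolic lengths (compare \cite{lein}). Our contribution is to combine these
devices with a direct treatment of torsion into a short and complete proof.

\section{Background}

\subsection{Pro-finite topology}

Every group carries its pro-finite topology, which is generated by the cosets
of its finite index subgroups, and $\cl$ denotes closure. Homomorphisms are
continuous. If $K$ has finite index in $G$, then so does every finite index
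subgroup of $K$, and hence a subset of $K$ has the same closure in $K$ as
in $G$.

For $g\in G$ and $N\le G$ write $g^x=x^{-1}gx$ and $g^N=\{g^x : x\in N\}$. Then
$y\in\cl(g^N)$ means that, in each finite quotient of $G$, some element of $N$
conjugates $g$ to $y$. So $G$ is conjugacy separable exactly when every $g^G$
is closed. Also, if $N$ is normal of finite index, then
\begin{equation}\label{basic}
y\in\cl(g^N)\quad\Longrightarrow\quad y\in gN \ \text{ and }\
y^n\in\cl\bigl((g^n)^N\bigr)\text{ for all }n.
\end{equation}
The next two lemmas are standard; see \cite[Lemma 2.1]{MZ} and
\cite{malcev,BL}.

\begin{lem}\label{index}
Let $L\le N$ be finite index subgroups of $G$, and let $g\in G$. Every element
of $\cl(g^N)$ has an $N$-conjugate in $\cl(g^L)$. In particular, if $g^L$ is
closed then so is $g^N$.
\end{lem}
\begin{proof}
If $N=Lx_1\cup\dots\cup Lx_s$, then $g^N=\bigcup_i(g^L)^{x_i}$. Taking closures
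commutes with finite unions and with conjugation.
\end{proof}

A group $G$ is {\em hereditarily conjugacy separable} if all its finite index
subgroups are conjugacy separable. We use this in an equivalent form: {\em
$g^N$ is closed for every $g\in G$ and every finite index subgroup $N$.} For the
equivalence, note that Lemma~\ref{index} lets us take $N$ normal, and then
$g^N$ is the conjugacy class of $g$ in $\langle g\rangle N$.

\begin{lem}\label{trace}
A finitely generated subgroup of $GL_m(\R)$ is residually finite, and two of
its elements which are conjugate in every finite quotient have the same trace.
\end{lem}
\begin{proof}
The subgroup lies in $GL_m(R)$ for a finitely generated subring $R$ of $\R$. By
the Nullstellensatz, each non-zero element of $R$ survives in some finite
quotient field of $R$. Apply this to a non-zero entry of $g-I$, or to a
non-zero difference of traces.
\end{proof}

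We write $U_n$ for the Heisenberg group of upper unitriangular $3\times3$
matrices over $\Z/n$. It has generators $\alpha,\beta$ whose commutator
$\zeta=[\alpha,\beta]$ is central of order $n$.

\subsection{Seifert fibred spaces}

Manifolds are compact and connected, as is implicit in \cite{martino}. We use
the definition of a Seifert fibred space in \cite{scott83}, which allows fibred
solid Klein bottles. A {\em virtual surface group} is a group with a finite
index subgroup that is the fundamental group of a compact surface. A {\em
hyperbolic orbifold group} is a discrete cocompact group of isometries of
$\HH$, not necessarily preserving orientation. Such a group has a torsion-free,
orientation preserving subgroup of finite index \cite[\S2]{scott83}, so it is a
virtual surface group.

\begin{thm}[{\cite[\S2 and Lemma 3.2]{scott83}}]\label{ses}
If $M$ is a closed Seifert fibred space, then $\pi_1(M)$ has a cyclic normal
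subgroup whose quotient is finite, virtually $\Z^2$, or a hyperbolic orbifold
group.
\end{thm}

We need three textbook facts. See \cite[Chapters 3 and 4]{buser} for the first
two and \cite[\S2]{scott83} for the third.

\begin{itemize}
\item[(F1)] On a closed orientable surface of genus at least 2, every essential
simple closed curve belongs to a pants decomposition, that is, a maximal family
of disjoint, non-isotopic, essential simple closed curves. There is a
hyperbolic metric making these curves geodesics of any prescribed lengths.
\item[(F2)] There is a constant $\mu>0$ such that, on every closed orientable
hyperbolic surface, the primitive closed geodesics of length at most $\mu$ are
simple and pairwise disjoint.
\item[(F3)] An orientation preserving hyperbolic orbifold group has a
presentation
$$
\Bigl\langle a_1,b_1,\dots,a_p,b_p,x_1,\dots,x_r \ :\ x_i^{m_i}=1,\
\prod_{s=1}^p[a_s,b_s]=x_1\cdots x_r\Bigr\rangle ,
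$$
where $x_i$ has order $m_i\ge2$, and $r\ge3$ if $p=0$. Each non-trivial element
of finite order is conjugate into some $\langle x_i\rangle$.
\end{itemize}

We regard isometries of $\HH$ as matrices in $O(2,1)\le GL_3(\R)$. A
translation of length $\ell$ then has trace $1+2\cosh\ell$.

\section{Surface and Orbifold Groups}

In this section we show that the quotient groups in Theorem~\ref{ses} are
hereditarily conjugacy separable. The first two kinds are immediate.

\begin{lem}\label{abelian}
Finitely generated virtually abelian groups are hereditarily conjugacy
separable.
\end{lem}
\begin{proof}
By Lemma~\ref{index} we need only consider $g^N$ with $N$ normal, abelian and
of finite index. The map $x\mapsto g^{-1}g^x=(x^{-1})^gx$ is an endomorphism of
$N$, so $g^N$ is a coset of a subgroup of $N$. All subgroups of a finitely
generated abelian group are closed.
\end{proof}

\begin{prop}\label{surface}
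The fundamental group $S$ of a closed orientable hyperbolic surface is
conjugacy separable.
\end{prop}
\begin{proof}
The class $\{1\}$ is closed by Lemma~\ref{trace}. So let $g\ne1$, with axis
$A\subset\HH$. The stabiliser of $A$ in $S$ is a cyclic group
$\langle u\rangle$, which is also the centraliser of $u$, and we may write
$g=u^k$ with $k\ge1$.

We first make $u$ simple and non-separating in a finite cover. Since
$A/\langle u\rangle$ is compact and $S$ acts properly, the elements
$x\in S-\langle u\rangle$ for which $xA$ meets $A$ form finitely many double
cosets $\langle u\rangle t_i\langle u\rangle$. By Lemma~\ref{trace} there is a
finite quotient of $S$ in which all the commutators $[u,t_i]$ survive. Let $T$
be the pre-image of the centraliser of $u$ in this quotient. Then $T$ contains
$u$ and misses the double cosets, so $u$ is a simple closed geodesic in
$\HH/T$. If it separates, both sides have positive genus, and we pass to a
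double cover which is connected over each side. There $u$ has two closed lifts,
neither of which separates. So we may assume that $u$ is simple and has
infinite order in $H_1(T;\Z)$.

By Lemma~\ref{index} it suffices to show that each $y\in\cl(g^T)$ lies in
$g^T$. Extend $u$ to a pants decomposition of $\HH/T$. By (F1) there is a new
hyperbolic metric in which $u$ has length $\mu/(2k)$ and the other curves of
the decomposition have length $\mu$. Apply Lemma~\ref{trace} to the resulting
embedding of $T$ in $O(2,1)$. It shows that $y$ has the same trace as $g$, so
$y$ is represented by a closed geodesic of length $\mu/2$. By (F2), the
underlying primitive geodesic is simple and crosses no curve of the
decomposition. By maximality it is one of these curves, and only $u$ is short
enough. Thus $y$ is conjugate in $T$ to some $u^m$. Finally, $y$ and $g$ agree
in every finite quotient of $H_1(T;\Z)$, hence in $H_1(T;\Z)$ itself, and so
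$m=k$.
\end{proof}

\begin{thm}\label{orbifold}
Every hyperbolic orbifold group $H$ is hereditarily conjugacy separable.
\end{thm}
\begin{proof}
Let $g\in H$. By Lemma~\ref{index} it suffices to show that $g^S$ is closed
whenever $S$ is a torsion-free, orientation preserving, normal subgroup of
finite index. Let $y\in\cl(g^S)$, and let $n$ be the order of $g$ in $H/S$. By
\eqref{basic} and Proposition~\ref{surface}, after conjugating $y$ by an
element of $S$ we have
$$
y\in gS\qquad\text{and}\qquad y^n=g^n .
$$
If $g$ has infinite order, these conditions show that $g$ and $y$ are both
translations or both glide reflections, with the same oriented axis and the
same translation length. Hence $y=g$.

Otherwise $g^n=1$, so $g$ and $y$ both have order $n$, and we may assume $n>1$.
Put $K=\langle g\rangle S$, so that $K/S\cong\Z/n$ and $g^K=g^S$. We know that
$g$ and $y$ are conjugate in every finite quotient of $K$, and must show that
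they are conjugate in $K$.

{\em Suppose that $g$ is a rotation.} Then $K$ has a presentation as in (F3).
Each $\langle x_i\rangle$ embeds in $K/S$, so each $m_i$ divides $n$. After
conjugating $g$ and $y$ in $K$, we therefore have
$\langle g\rangle=\langle x_i\rangle$ and $\langle y\rangle=\langle x_j\rangle$
for some $i,j$. If $i=j$ then $g=y$, because they agree in $K/S$. If $i\ne j$,
define a homomorphism from $K$ to a finite group as follows, sending all
generators not listed to the identity.
\begin{itemize}
\item If $p>0$, map to $U_n$ by $a_1\mapsto\alpha$, $b_1\mapsto\beta$,
$x_i\mapsto\zeta$.
\item If $p=0$, choose an index $l\ne i,j$ and map to $\Z/m_l$ by
$x_i\mapsto1$, $x_l\mapsto-1$.
\end{itemize}
This kills $y$ but not $g$, a contradiction.

{\em Suppose that $g$ is a reflection.} Then so is $y$. The $K$-translates of
the mirror of $g$ form a locally finite family $\mathcal M$ of lines. Fix a
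point $o$ on none of them. For $x\in K$, let $\varepsilon(x)\in\Z/2$ be the
parity of the number of lines of $\mathcal M$ separating $o$ from $xo$. This is
a homomorphism, since $\mathcal M$ is $K$-invariant and each of its lines
crosses an even number of sides of the triangle $o,\ xo,\ xx'o$. A reflection
$x\in K$ permutes the lines counted by $\varepsilon(x)$, and the only one of
them it can preserve is its own mirror. So $\varepsilon(x)=1$ exactly when that
mirror belongs to $\mathcal M$, that is, when $x\in g^K$. As
$\varepsilon(y)=\varepsilon(g)=1$, we conclude that $y\in g^K$.
\end{proof}

\section{Extensions}

We also need finite quotients which see the fibre. Heisenberg quotients are a
standard tool for such purposes; compare \cite[Proposition 3.1]{wilkes}.

\begin{lem}\label{fibre}
Let $C=\langle h\rangle$ be a cyclic normal subgroup of $G$ such that $G/C$ is
a residually finite virtual surface group. Then every subgroup of $C$ is closed
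in $G$.
\end{lem}
\begin{proof}
Since $\mathrm{Aut}(C)$ is finite, we may pass to a finite index subgroup
containing $C$ and assume that $C$ is central and that $G/C$ is either free or
the fundamental group of a closed orientable surface of genus $p\ge1$. The
subgroup $C$ is closed, as $G/C$ is residually finite, and each of its
subgroups is an intersection of finite index subgroups of $C$. So it suffices,
whenever $C$ has a subgroup of finite index $k$, to map $G$ to a finite group
so that the image of $h$ has order $k$.

If $G/C$ is free, then $G\cong C\times G/C$ and this is clear. Otherwise $G$ is
presented on generators $a_1,b_1,\dots,a_p,b_p,h$ by the relations that $h$ is
central, that $h^{|C|}=1$ if $C$ is finite, and that $\prod_s[a_s,b_s]=h^e$ for
some integer $e$. Map $G$ to $U_k$ by
$$
a_1\mapsto\alpha^e,\qquad b_1\mapsto\beta,\qquad h\mapsto\zeta,
$$
sending the other generators to the identity. The relations hold because
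$[\alpha^e,\beta]=\zeta^e$, and $k$ divides $|C|$ when $C$ is finite.
\end{proof}

\section{Main argument}\label{main}

\begin{prop}\label{lift}
Let $C$ be a cyclic normal subgroup of $G$ such that $G/C$ is a hereditarily
conjugacy separable virtual surface group. Then $G$ is hereditarily conjugacy
separable.
\end{prop}
\begin{proof}
By Lemma~\ref{index} it suffices to show that $g^N$ is closed when $N$ is a
finite index normal subgroup centralising $C$. Let $y\in\cl(g^N)$. We claim
that
\begin{equation}\label{approx}
y\in g^N(L\cap C)
\end{equation}
for every finite index normal subgroup $L$ of $G$ contained in $N$. Indeed, by
Lemma~\ref{index}, some $N$-conjugate $y'$ of $y$ lies in $\cl(g^L)$. The image
of $g^L$ in $G/C$ is closed by hypothesis, so $y'=g^xc$ with $x\in L$ and
$c\in C$. Both $y'$ and $g^x$ lie in $gL$, by \eqref{basic}, so $c\in L\cap C$.
Conjugating back gives \eqref{approx}.

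Taking $L=N$ and replacing $g$ by an $N$-conjugate, we may assume that $y=gz$
with $z\in C$. The set
$$
D=\{d\in C : gd\in g^N\}
$$
is a subgroup of $C$: as $N$ centralises $C$, if $g^x=gd$ and $g^{x'}=gd'$ with
$x,x'\in N$, then $g^{xx'}=gd'd$ and $g^{x^{-1}}=gd^{-1}$. Now \eqref{approx}
says that $z\in D(L\cap C)$ for every $L$, so $z\in\cl(D)$. By
Lemma~\ref{fibre}, $z\in D$, which means that $y\in g^N$.
\end{proof}

\begin{thm}
The fundamental group of a compact Seifert fibred 3-manifold $M$ is conjugacy
separable.
\end{thm}
\begin{proof}
If $M$ is closed, the quotient in Theorem~\ref{ses} is hereditarily conjugacy
separable by Lemma~\ref{abelian} or Theorem~\ref{orbifold}, and
Proposition~\ref{lift} applies.

Otherwise $\partial M$ is a union of fibres, so the double $M'$ of $M$ is a
closed Seifert fibred space. Folding $M'$ onto $M$ shows that $\pi_1(M)$ is a
retract of $\pi_1(M')$. Non-conjugate elements of $\pi_1(M)$ are therefore
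non-conjugate in $\pi_1(M')$, and hence in some finite quotient of $\pi_1(M')$.
Restrict this quotient map to $\pi_1(M)$.
\end{proof}

This completes the proof of the main theorem. For completeness we also recover
the auxiliary result of \cite{martino} on arbitrary virtual surface groups.
Only here do we need two of the theorems quoted there.

\begin{cor}
Virtual surface groups, and their extensions with cyclic kernel, are
hereditarily conjugacy separable.
\end{cor}
\begin{proof}
By Proposition~\ref{lift} we need only treat a virtual surface group $G$.
Finitely generated virtually free groups are conjugacy separable \cite{dyer},
and Lemma~\ref{abelian} covers the virtually abelian case. It remains to show
that $g^S$ is closed when $S$ is a finite index normal subgroup which is the
fundamental group of a closed orientable hyperbolic surface.

Conjugation gives a map $\theta:G\to\mathrm{Aut}(S)$, injective on $S$, whose
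image is the pre-image of a finite subgroup of $\mathrm{Out}(S)$. By Nielsen
realisation \cite{ker}, any such pre-image is isomorphic to a hyperbolic
orbifold group. So if $y\in\cl(g^S)$, then $\theta(y)\in\theta(g^S)$ by
Theorem~\ref{orbifold}. As $\theta$ is injective on the coset $gS$, which
contains $y$ and $g^S$, we get $y\in g^S$.
\end{proof}

\end{document}
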